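\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\renewcommand\qedsymbol{$\blacksquare$}

\numberwithin{equation}{section}

\theoremstyle{plain}
  \newtheorem{THM}{Theorem}[section]
  \newtheorem{LEM}[THM]{Lemma}
  \newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
  \newtheorem{EX}[THM]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}

\title{Big Ramsey degrees in countable ordinals:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ma\v sulovi\'c and \v Sobot proved that, for $n \ge 2$, the big Ramsey degree of the $n$-element chain in a
  countable ordinal $\alpha$ is finite exactly when $\alpha < \omega^\omega$. We give a short proof which assumes
  only Ramsey's Theorem and elementary ordinal arithmetic. Below $\omega^\omega$ it applies Ramsey's Theorem once
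  and needs no classification of finite subchains into types. From $\omega^\omega$ on, a brief induction
  replaces the appeal to Galvin's square bracket theorem.

  \bigskip

  \noindent \textbf{AMS Subj.\ Classification (2020): 05D10, 03E02, 03E10}
\end{abstract}

\section{Introduction}

However the $n$-element subsets of $\omega$ are colored with finitely many colors, Ramsey's Theorem~\cite{ramsey}
finds a copy of $\omega$ on which a single color survives. For other countable chains one usually has to settle
for a bounded number of colors. In $\QQ$ the best bound for pairs is two, by a result of Galvin~\cite{galvin},
and the best bounds for all $n$ were determined by Devlin~\cite{devlin}.
The best bound for the $n$-element subsets of a chain $C$ is denoted by $T(n, C)$ and, in the terminology of
Kechris, Pestov and Todor\v cevi\'c~\cite{KPT}, is called the \emph{big Ramsey degree of $n$ in~$C$}.

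Such a bound need not exist, and Ma\v sulovi\'c and \v Sobot~\cite{MS} found the exact point at which it
ceases to exist among the countable ordinals. The purpose of this paper is to give a simple proof of their result:

\bigskip

\noindent
\textbf{Theorem} (Theorem~\ref{thm.main})\textbf{.} {\itshape
  The following holds for every countable ordinal $\alpha$ and every integer $n \ge 2$.

  $(a)$ $T(n, \alpha)$ is finite when $\alpha < \omega^\omega$.

  $(b)$ $T(n, \alpha)$ is infinite when $\alpha \ge \omega^\omega$.}

\bigskip

Section~\ref{sec.prelim} contains the definitions. Section~\ref{sec.upper} gives an explicit upper bound
for~$(a)$, and Section~\ref{sec.lower} constructs the coloring needed for~$(b)$. The theorem is deduced
in Section~\ref{sec.main}.

The proof of $(a)$ in~\cite{MS} shows that finiteness of the degrees passes from $\alpha$ to $\alpha + m$,
$\alpha \cdot m$ and $\alpha^m$. Each operation has its own notion of the type of an embedding, and the last one also
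requires a product Ramsey theorem. An analysis of self-embeddings then transfers the result from
$(\omega \cdot m + 1)^d$ to its subsums. Boyland, Gasarch, Hurtig and Rust~\cite{BGHR} later gave another proof,
which yields the exact degrees. They describe and count the possible arrangements of the coefficients of $n$ ordinals,
apply Ramsey's Theorem to the coefficients, and build a copy of $\alpha$ in which only the unavoidable arrangements occur.
(The case $\alpha = \omega^m$ is classical; see \cite[Theorem~7.2.7]{williams} for pairs.)

We too apply Ramsey's Theorem to the coefficients, but we never ask how they are arranged. We label a finite set
of integers with the \emph{set of all colors} that can be produced using coefficients from that set. This makes
types, closure properties and the construction of a special copy unnecessary. Coloring by sets of colors is a
familiar device: Ma\v sulovi\'c uses it in \cite[Section~3]{M} to compare $T(m, C)$ with $T(n, C)$.

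The proof of $(b)$ in~\cite{MS}, like its extension to scattered chains in~\cite{M} (see also~\cite{DMN}),
takes its main ingredient from a theorem of Galvin, which is reported in \cite[p.~275]{EH} and proved in
Todor\v cevi\'c's paper on oscillations \cite[p.~234]{T}. For a countable ordinal $\alpha$ it reads
\begin{equation}\label{eq.galvin}
  \alpha \not\longrightarrow [\omega, \omega^2, \omega^2, \omega^3, \omega^3, \ldots]^2,
\end{equation}
that is, the pairs from $\alpha$ can be colored with colors $0, 1, 2, \ldots$ so that color $i$ occurs
in every subchain whose order type is the $i$th entry of the list.

We do not assume~\eqref{eq.galvin}. Instead we enumerate $\alpha + 1$ and run a procedure resembling Euclid's algorithm
on a pair of ordinals: the one enumerated later is rounded up to the nearest ordinal enumerated no later than the other,
and this is repeated until the two coincide. Running the procedure backwards shows that every copy of $\omega^d$
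contains a pair which needs exactly $2d$ steps. This treats all countable ordinals at once, with no reduction to powers
of $\omega$. A few more lines recover~\eqref{eq.galvin} itself (Section~\ref{sec.conclusion}).

The idea of repeatedly trading a point for a nearby point enumerated earlier, and counting the steps, is not ours.
To our knowledge it goes back to Baumgartner's topological counterpart of Galvin's theorem~\cite{B}, which
Raghavan and Todor\v cevi\'c extended to higher dimensions \cite[Theorem~7]{RT}.
Those results concern subspaces with many limit points, whereas a subchain isomorphic to $\omega^\omega$ may be discrete.
Our coloring is an order-theoretic version of that idea, in which rounding up replaces the choice of
disjoint neighborhoods and suprema of blocks replace Cantor--Bendixson derivatives.

\section{Preliminaries}
\label{sec.prelim}

A \emph{chain} is a linearly ordered set. Its subsets carry the induced order, and $\cong$ denotes isomorphism of chains.
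Each ordinal is the set of all smaller ordinals. In particular, $k = \{0, \ldots, k-1\}$ for $k < \omega$, and
every subset of $\alpha + 1$ has its supremum in $\alpha + 1$.
The set of $n$-element subsets of $X$ is denoted by~$\binom Xn$.

For a chain $C$ and an integer $n \ge 1$, the \emph{big Ramsey degree} $T(n, C)$ is the least integer $t \ge 1$
with the following property: whenever $2 \le k < \omega$ and $\chi : \binom Cn \to k$, there is a $U \subseteq C$ with
$U \cong C$ such that $\chi$ takes at most $t$ values on $\binom Un$. We put $T(n, C) = \infty$ when no integer has
this property.

The only partition theorem that we use is the following.

\begin{THM}[Ramsey \cite{ramsey}]\label{thm.ramsey}
  Let $N \ge 1$ be an integer. Every map from $\binom \omega N$ to a finite set is constant on $\binom HN$ for some
  infinite $H \subseteq \omega$. \hfill\qedsymbol
\end{THM}

\section{Collecting the colors}
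\label{sec.upper}

By the Cantor Normal Form Theorem, an ordinal $\alpha$ with $\omega \le \alpha < \omega^\omega$ can be written as
\begin{equation}\label{eq.cnf}
  \alpha = \omega^{d_0} + \omega^{d_1} + \ldots + \omega^{d_{m-1}},
\end{equation}
where $d_0 \ge d_1 \ge \ldots \ge d_{m-1} \ge 0$ are integers and $d_0 \ge 1$. For $X \subseteq \omega$ let
$$
  C(X) = \{(i, a_1, \ldots, a_{d_i}) : i < m \text{ and } a_1, \ldots, a_{d_i} \in X\},
$$
ordered lexicographically. We call $a_1, \ldots, a_{d_i}$ the \emph{coefficients} of the tuple.
Then $C(\omega) \cong \alpha$ by~\eqref{eq.cnf}. Moreover, $C(H) \cong C(\omega)$ for every infinite
$H \subseteq \omega$: apply the increasing bijection $H \to \omega$ to each coefficient.

\begin{THM}\label{thm.upper}
  Let $\alpha$ be as in~\eqref{eq.cnf} and let $n \ge 1$. Put $N = n d_0$ and $M = \sum_{i<m} N^{d_i}$.
  Then $T(n, \alpha) \le \binom Mn$.
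\end{THM}
\begin{proof}
  Let $\chi : \binom{C(\omega)}{n} \to k$ be a finite coloring. For $X \in \binom \omega N$ let
  $$
    K(X) = \left\{ \chi(F) : F \in \tbinom{C(X)}{n} \right\} \subseteq k.
  $$
  Since $|C(X)| = M$, we have $|K(X)| \le \binom Mn$. There are finitely many subsets of $k$, so Theorem~\ref{thm.ramsey}
  gives an infinite $H \subseteq \omega$ such that $K(X)$ is the same set $K$ for all $X \in \binom HN$.

  If $F \in \binom{C(H)}{n}$, the members of $F$ have at most $n d_0 = N$ coefficients altogether.
  Hence $F \subseteq C(X)$ for some $X \in \binom HN$, and $\chi(F) \in K$. Thus $\chi$ takes at most $\binom Mn$ values
  on the $n$-element subsets of $C(H) \cong \alpha$.
\end{proof}

\section{Counting the steps}
\label{sec.lower}

Let $\alpha$ be a countable ordinal, and fix an injection $e : \alpha + 1 \to \omega$ with $e(\alpha) = 0$.
For $x, y \le \alpha$ let
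$$
  \up xy = \min\{ z : x \le z \le \alpha \text{ and } e(z) \le e(y) \}.
$$
The minimum exists because $\alpha$ belongs to this set. Define a symmetric function
$c : (\alpha + 1) \times (\alpha + 1) \to \omega$ by $c(x, x) = 0$ and
\begin{equation}\label{eq.c}
  c(x, y) = c(y, x) = c(\up xy, y) + 1 \quad \text{if } e(x) > e(y).
\end{equation}
This is a recursion on $\max\{e(x), e(y)\}$, which drops from $e(x)$ to $e(y)$ when $x$ is replaced by~$\up xy$.

\begin{EX}
  Let $\alpha = \omega^2$, and suppose that $e$ takes $\omega^2$, $\omega$, $\omega \cdot 2$, $0$, $\omega + 1$
  to $0$, $1$, $2$, $3$, $4$, respectively. Starting from the pair $\{0, \omega + 1\}$, the recursion runs through
  $$
    \{0, \omega + 1\} \mapsto \{0, \omega \cdot 2\} \mapsto \{\omega, \omega \cdot 2\}
    \mapsto \{\omega, \omega^2\} \mapsto \{\omega^2\},
  $$
  so $c(0, \omega + 1) = 4$.
\end{EX}

At a limit point, a step of the recursion can be taken backwards.

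\begin{LEM}\label{lem.step}
  Let $B \subseteq \alpha + 1$ be a nonempty set with no largest element and let $u = \sup B$.
  If $v \le \alpha$ and $e(u) \le e(v)$, then there is an $x \in B$ such that
  $e(x) > e(v)$ and $c(x, v) = c(u, v) + 1$.
\end{LEM}
\begin{proof}
  Only finitely many $z < u$ satisfy $e(z) \le e(v)$. Choose $x \in B$ above all of them.
  Then $x < u$, and $e(z) > e(v)$ whenever $x \le z < u$. Hence $e(x) > e(v)$ and $\up xv = u$, and~\eqref{eq.c} applies.
\end{proof}

\begin{THM}\label{thm.lower}
  If $d < \omega$ and $A \subseteq \alpha + 1$ has order type $\omega^d$, then $c(x, y) = 2d$ for some $x, y \in A$.
\end{THM}
\begin{proof}
  We use induction on $d$. For $d = 0$ let $x = y$ be the only element of~$A$.

  Let $A$ have order type $\omega^{d+1} = \omega \cdot \omega^d$. Then $A$ splits into consecutive blocks
  $B_\xi$, $\xi < \omega^d$, each of order type $\omega$. For $\xi < \eta$ we have
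  $\sup B_\xi \le \min B_\eta < \sup B_\eta$, so
  $$
    A' = \{ \sup B_\xi : \xi < \omega^d \} \subseteq \alpha + 1
  $$
  has order type $\omega^d$. By the induction hypothesis there are $u, v \in A'$ with $c(u, v) = 2d$, and by symmetry
  we may assume that $e(u) \le e(v)$.

  Apply Lemma~\ref{lem.step} to the block with supremum $u$ and the point~$v$. This gives an $x \in A$ with
  $e(x) > e(v)$ and $c(x, v) = 2d + 1$. Now apply it to the block with supremum $v$ and the point~$x$.
  This gives a $y \in A$ with $c(y, x) = c(v, x) + 1 = 2d + 2$.
\end{proof}

\section{The main result}
\label{sec.main}

\begin{THM}[Ma\v sulovi\'c, \v Sobot \cite{MS}]\label{thm.main}
  The following holds for every countable ordinal $\alpha$ and every integer $n \ge 2$.

  $(a)$ $T(n, \alpha)$ is finite when $\alpha < \omega^\omega$.

  $(b)$ $T(n, \alpha)$ is infinite when $\alpha \ge \omega^\omega$.
\end{THM}
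\begin{proof}
  $(a)$ A finite $\alpha$ has only finitely many $n$-element subsets. For infinite $\alpha$ use Theorem~\ref{thm.upper}.

  \medskip

  $(b)$ Given an integer $t \ge 1$, define $\chi : \binom \alpha n \to 2t + 1$ by
  $$
    \chi(\{x_0 < x_1 < \ldots < x_{n-1}\}) = \min\{c(x_0, x_1), 2t\}.
  $$
  Let $U \subseteq \alpha$ with $U \cong \alpha$, and let $1 \le d \le t$. Since $\alpha \ge \omega^\omega$, there is an
  $A \subseteq U$ of order type $\omega^d$. Theorem~\ref{thm.lower} gives $x, y \in A$ with $c(x, y) = 2d$,
  and $x \ne y$ because $2d > 0$. As $A$ has no largest element, we can adjoin $n - 2$ elements of $A$ lying above
  $x$ and $y$ to obtain a member of $\binom Un$ of color $2d$. So the $t$ colors $2, 4, \ldots, 2t$ all occur on
  $\binom Un$ for every such $U$. Therefore $T(n, \alpha) \ge t$, and $t$ was arbitrary.
\end{proof}

\section{Concluding remarks}
\label{sec.conclusion}

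The bound in Theorem~\ref{thm.upper} equals $1$ for $\alpha = \omega$, but in general it is far from sharp.
For instance, it gives $T(2, \omega^2) \le 120$, while the true value is~$4$. Exact values require the
finer analysis of~\cite{BGHR}.

On the negative side the simplification loses nothing. Theorem~\ref{thm.main} needed only the even values of $c$,
and the odd values supply the rest of Galvin's relation for countable ordinals.

\begin{COR}[Galvin]
  Every countable ordinal $\alpha$ satisfies~\eqref{eq.galvin}.
\end{COR}
\begin{proof}
  Let $A \subseteq \alpha + 1$ have order type $\omega^2$, let $A'$ be the set of suprema of its blocks as in the proof of
  Theorem~\ref{thm.lower}, and let $u = \sup A = \sup A'$. We use Lemma~\ref{lem.step} three times.
  Applied to $A'$ and the point $u$, it gives a $v \in A'$ with $e(v) > e(u)$ and $c(v, u) = 1$.
  Applied to $A$ and the point $v$, it gives an $x \in A$ with $e(x) > e(v)$ and $c(x, v) = 2$.
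  Applied to the block with supremum $v$ and the point $x$, it gives a $y \in A$ with $c(y, x) = 3$.

  The induction step of Theorem~\ref{thm.lower} turns any value $r$ of $c$ on $A'$ into the value $r + 2$ on $A$,
  regardless of parity. Hence $c$ takes the value $2$ on every set of order type $\omega$, and both $2d - 1$ and $2d$
  on every set of order type $\omega^d$ with $2 \le d < \omega$. The coloring $\{x, y\} \mapsto \max\{c(x, y) - 2, 0\}$
  therefore witnesses~\eqref{eq.galvin}.
\end{proof}

\end{document}
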